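\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{\mathrm{d}}

\newtheorem{tthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}

\title{A short proof of the cutoff and the discrete product law in ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the asymmetric simple exclusion process at a shock where two rarefaction fans meet and the density jumps from zero to one. Nejjar proved that a particle at this shock has a limit law with a cutoff on the scale $t^{1/2}$, and that a natural upper bound for its position has a discrete limit law of product form. We give a short proof of both statements. Besides the limit theorem for step initial data, which identifies the distributions, it needs only monotonicity and the heat equation for the mean of the exponentiated height function.
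\end{abstract}

\maketitle

\section{Introduction}

In the asymmetric simple exclusion process (ASEP), particles occupy distinct sites of $\Z$. Each tries to jump one step to the right at rate $p\in(1/2,1]$ and one step to the left at rate $q=1-p$, and jumps onto occupied sites are cancelled \cite{Li85}. The case $p=1$ is called TASEP. Throughout,
\[
\gamma=p-q,\qquad \tau=q/p\in[0,1).
\]

On large scales the particle density solves the Burgers equation. Step initial data produce a rarefaction fan, whose fluctuations were found for general $p$ by Tracy and Widom \cite{TW09}. Other initial data produce shocks. For TASEP with deterministic initial data, Ferrari and Nejjar \cite{FN15} showed that the limit law of a particle at a shock is a product, with one factor for each side.

Nejjar \cite{N18} found a product law and a cutoff for all $p>1/2$. His proof combines a blocking measure estimate, a chain of stopping times that traces how particles obstruct one another, slow decorrelation, and a convergence result of Borodin and Olshanski \cite{BO17}. The later papers \cite{N21,N20} obtain Tracy--Widom laws at the same shock, and there too the two sides are decoupled by slow decorrelation. Our purpose is to prove the main theorem of \cite{N18} without these four ingredients.

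Given $t>0$, put $N=\lfloor\gamma t\rfloor$ and run ASEP up to time $t$ from
\begin{equation}\label{IC}
x_n(0)=\begin{cases}-n-N&\text{for } n\geq1,\\ -n&\text{for } -N\leq n\leq0.\end{cases}
\end{equation}
Each of the two blocks opens into a fan, and at time $t$ the fans meet at the origin. The limit laws are expressed through the following functions.

\begin{defin}[\cite{TW09,GW91}]
Let $M\geq1$ and $s\in\R$. For $p<1$, let $K_s$ be the operator on $L^2(-s,\infty)$ with kernel $\frac{p}{\sqrt{2\pi}}e^{-(p^2+q^2)(z^2+z'^2)/4+pqzz'}$, and set
\[
F_{M,p}(s)=\frac1{2\pi i}\oint\frac{\det(I-\lambda K_s)}{\prod_{k=0}^{M-1}(1-\lambda\tau^k)}\,\frac{\dx\lambda}{\lambda},
\]
where the contour is a positively oriented circle around $0$ of radius larger than $\tau^{1-M}$. For $p=1$, take independent standard Brownian motions $B_i$ and set
\[
F_{M,1}(s)=\Pb\Big(\sup_{0=t_0<\dots<t_M=1}\sum_{i=0}^{M-1}[B_i(t_{i+1})-B_i(t_i)]\leq s\Big).
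\]
\end{defin}

These functions are continuous in $s$. For $p<1$ the kernel is at most $e^{-\gamma^2(z^2+z'^2)/4}$, so dominated convergence applies to the Fredholm series. For $p=1$, $F_{M,1}$ is the law of the largest eigenvalue of an $M\times M$ GUE matrix \cite{Bar01}.

Two further ASEPs start from
\[
x^A_n(0)=-n-N\quad(n\geq1),\qquad\qquad x^B_n(0)=-n\quad(n\geq-N).
\]
As in \cite{N18}, the three processes are in the basic coupling: they use the same Poisson clocks on each bond. For $n\geq1$ let $Y_n(t)=\min\{x^A_n(t),x^B_n(t)\}$. Then
\begin{equation}\label{Y}
x_n(t)\leq Y_n(t),\qquad\text{with equality if }p=1.
\end{equation}
The equality goes back to \cite{Sep98}; we rederive \eqref{Y} in Section \ref{prep}. Here is the result we prove.

\begin{tthm}[Theorem 1 in \cite{N18}]\label{main}
Fix $p\in(1/2,1]$ and $M\geq1$. Then
\begin{equation}\label{cutoff}
\lim_{t\to\infty}\Pb\big(x_M(t)\geq-\gamma st^{1/2}\big)=\begin{cases}0&\text{for } s<0,\\ F_{M,p}(s)&\text{for } s>0,\end{cases}
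\end{equation}
and for every $R\in\Z$,
\begin{equation}\label{prod}
\lim_{t\to\infty}\Pb\big(Y_M(t)\geq-R\big)=\begin{cases}F_{M,p}(0)&\text{for } R\geq M,\\ F_{M,p}(0)F_{M-R,p}(0)&\text{for } R<M.\end{cases}
\end{equation}
\end{tthm}

The main step is Proposition \ref{compare}. It shows that the event $\{x^A_M(t)\geq-L\}$ changes with probability at most $\tau^{L-M+1}/(1-\tau)$, uniformly in $t$, if we either add the second block of \eqref{IC} or put a wall at the origin. Adding the block gives the cutoff for $s>0$. The wall gives the product law, because its two sides use different clocks. The case $s<0$ follows from a tightness statement, Proposition \ref{tight}.

Both propositions rest on G\"artner's transform \cite{Ga88}. Comparing ordered height functions through the mean of such a transform is a known way to bound mixing times; see \cite{Wi04,GRS17,LP16} and the survey \cite{La21}. From \cite{N18} we keep three ideas: passing to holes, switching off clocks to create independence, and using that nested events with the same limiting probability asymptotically coincide. Comparisons related to ours have been made with second class particles in \cite{HN25} (a segment against $\Z$) and with Mallows colorings in \cite{BB24} (finitely many particles against infinitely many).

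The only asymptotic result on ASEP that we quote is the following, which is also the input of \cite{N18}.

\begin{tthm}[Theorem 2 in \cite{TW09} for $p<1$; Corollary 3.3 in \cite{GW91} for $p=1$]\label{step}
Let $x^{\mathrm{step}}_n(0)=-n$ for $n\geq1$. For fixed $M\geq1$ and $s\in\R$,
\[
\lim_{t\to\infty}\Pb\big(x^{\mathrm{step}}_M(t)\geq\gamma(t-st^{1/2})\big)=F_{M,p}(s).
\]
\end{tthm}

\section{Preparatory results}\label{prep}

The height function of an ASEP whose rightmost particle has label $n_0$ is
\[
h_\ell(y)=n_0-1+\#\{n:x_n(\ell)\geq y\},\qquad y\in\Z,\ \ell\geq0.
\]
Thus $x_n(\ell)\geq y$ if and only if $h_\ell(y)\geq n$. We call the two clocks of the bond $(y-1,y)$ the \emph{clocks at $y$}. Inspecting the four possible states of this bond shows that they act by
\begin{equation}\label{rule}
\begin{aligned}
h(y)&\mapsto\min\{h(y-1),\,h(y+1)+1\}&&\text{at rate }p,\\
h(y)&\mapsto\max\{h(y-1)-1,\,h(y+1)\}&&\text{at rate }q.
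\end{aligned}
\end{equation}
Both rules are monotone, so an inequality between two height functions persists under the basic coupling. Statements of this kind can be checked ring by ring, since the bonds with no ring before time $t$ cut $\Z$ into finite pieces.

From now on $h,h^A,h^B$ denote the height functions of $x,x^A,x^B$. Initially,
\[
h^A_0(y)=\max\{-y-N,0\},\qquad h^B_0(y)=\max\{-y,-N-1\},\qquad h_0=\min\{h^A_0,h^B_0\}.
\]
Hence $h\leq\min\{h^A,h^B\}$ at all times. Equality holds for $p=1$, because the first rule commutes with minima. This is \eqref{Y}.

For $n\geq0$ let $g^n$ be the height function started from the shifted step
\[
g^n_0(y)=\max\{-y-n,0\}.
\]
It is nonnegative, and $h^A=g^N$. Exchanging particles with holes and reflecting space turns $h^B$ into
\begin{equation}\label{reflect}
\hat h_\ell(y)=h^B_\ell(-y)-y .
\end{equation}
Substitution shows that $\hat h_0=g_0^{N+1}$ and that $\hat h$ obeys \eqref{rule}, with the clocks at $-y$ acting at $y$. So $\hat h$ is a copy of $g^{N+1}$ driven by the reflected clocks.

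Fix $k\geq1$, and let $y=y(t)$ be integers with $yt^{-1/2}\to-\gamma s$. Theorem \ref{step} and the continuity of $F_{k,p}$ give
\begin{equation}\label{limit}
\lim_{t\to\infty}\Pb\big(g^n_t(y)\geq k\big)=F_{k,p}(s),\qquad n\in\{N,N+1\}.
\end{equation}

Let $S$ be the random walk from $0$ that jumps by $-1$ at rate $p$ and by $+1$ at rate $q$. We use the convention $0^0=1$.

\begin{lem}[G\"artner's identity]\label{heat}
Let $f$ be an ASEP height function with $f_0$ bounded below, and with $f_0\geq0$ if $p=1$. Then $u(y,\ell)=\E\,\tau^{f_\ell(y)}$ is bounded and solves
\begin{equation}\label{heateq}
\partial_\ell u(y,\ell)=p\,u(y-1,\ell)+q\,u(y+1,\ell)-u(y,\ell).
\end{equation}
In particular, $u(y,t)=\E\,\tau^{f_0(y+S_t)}$. If the clocks at $0$ are switched off, \eqref{heateq} still holds for $y\neq0$.
\end{lem}

\begin{proof}
The rules \eqref{rule} preserve constant lower bounds, so $u$ is bounded. Put $a=f(y-1)$ and $b=f(y+1)$. If $a-b\in\{0,1\}$, the two rules produce $a$ and $b$. If $a-b=2$, they produce $b+1$ and $a-1$, and $p\tau^{b+1}+q\tau^{a-1}=q\tau^b+p\tau^a$. In both cases the mean of $\tau^{f(y)}$ just after a ring at $y$ is $p\tau^a+q\tau^b$. These rings occur at total rate one, which gives \eqref{heateq}, the backward equation of $S$.
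\end{proof}

Next we show that only $O(1)$ particles lie within $O(t^{1/2})$ of the edge of a fan. This also follows from \cite[Proposition 11.1]{BO17}, but Lemma \ref{heat} is enough.

\begin{prop}\label{tight}
Let $n\in\{N,N+1\}$ and let $y=O(t^{1/2})$ be integers. Then
\[
\lim_{m\to\infty}\limsup_{t\to\infty}\Pb\big(g^n_t(y)\geq m\big)=0.
\]
\end{prop}

\begin{proof}
Write $\xi=g^n_t(y)$. By Lemma \ref{heat} and the central limit theorem, there is $c>0$ such that $\E\,\tau^\xi\geq\Pb(S_t\geq-n-y)\geq c$ for all large $t$.

In this proof only, attach the clocks to the particles instead of the bonds. Fix $r\geq1$. Run the first $r$ particles alone, and run the remaining particles alone. Let $\xi'$ and $\xi''$ be the numbers of particles of these two systems in $[y,\infty)$ at time $t$. They use different clocks and are therefore independent.

The updates $x_i\mapsto\min\{x_i+1,x_{i-1}-1\}$ and $x_i\mapsto\max\{x_i-1,x_{i+1}+1\}$ are monotone, and deleting the particles behind (ahead) amounts to placing them at $-\infty$ (at $+\infty$). Hence
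\[
\xi'\leq\xi\leq r+\xi''.
\]
The first system has initial height $\min\{g_0^n,r\}$, so Lemma \ref{heat} gives $\E[\tau^{\xi'}-\tau^\xi]\leq\tau^r$. The second starts from a step further to the left, so $\Pb(\xi''\geq m)\leq\Pb(\xi\geq m)$. For $m\geq0$, the event $\{\xi\geq m+r\}$ forces $\xi''\geq m$ and $\tau^\xi\leq\tau^r$. Therefore
\[
\mathbf 1_{\{\xi\geq m+r\}}\leq(1-\tau^{\xi'})\mathbf 1_{\{\xi''\geq m\}}+(\tau^{\xi'}-\tau^\xi)+\tau^r .
\]
Taking expectations and using $\E\,\tau^{\xi'}\geq\E\,\tau^\xi\geq c$, we get
\[
\Pb(\xi\geq m+r)\leq(1-c)\,\Pb(\xi\geq m)+2\tau^r .
\]
Iteration yields $\Pb(\xi\geq r^2)\leq(1-c)^r+2r\tau^r$, which tends to $0$ as $r\to\infty$.
\end{proof}

\section{Comparison and asymptotic independence}

Let $\bar g^n$ start from $g^n_0$ and use the same clocks as $g^n$, except that the clocks at $0$ are switched off. This is ASEP with a wall between the sites $-1$ and $0$. Since $\bar g^n_\ell(0)=0$ for all $\ell$, the values $\bar g^n_\ell(y)$ with $y<0$ depend only on the clocks at negative sites.

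\begin{prop}\label{compare}
Let $(f,g)$ be either {\rm(i)} $(h,h^A)$ or {\rm(ii)} $(\bar g^n,g^n)$ with $n\geq0$. Then $f\leq g$ at all times, and for all $t$ and all integers $1\leq k\leq L$,
\[
\Pb\big(f_t(-L)<k\leq g_t(-L)\big)\leq\frac{\tau^{L-k+1}}{1-\tau}.
\]
\end{prop}

\begin{proof}
In both cases
\begin{equation}\label{init}
\min\{g_0(y),-y\}\leq f_0(y)\leq g_0(y),\qquad y\in\Z.
\end{equation}
Monotonicity gives $f\leq g$; in case (ii) the wall does no harm, as $f_\ell(0)=0\leq g_\ell(0)$.

Let $p<1$ and $w(y,\ell)=\E[\tau^{f_\ell(y)}-\tau^{g_\ell(y)}]$. By \eqref{init}, $w(y,0)\leq\tau^{-y}$ for all $y$. In case (i), $w$ is a bounded solution of \eqref{heateq} on $\Z$, and we put $T=t$. In case (ii), it is a bounded solution for $y\neq0$ with $w(0,\ell)\leq1=\tau^0$, and we let $T$ be the minimum of $t$ and the hitting time of $0$ by $-L+S$. Since $p\tau+q\tau^{-1}=1$, the process $\tau^{-S}$ is a martingale. In both cases optional stopping gives
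\[
w(-L,t)=\E\,w(-L+S_T,\,t-T)\leq\E\,\tau^{L-S_T}=\tau^L .
\]
The variable $\tau^{f_t(-L)}-\tau^{g_t(-L)}$ is nonnegative, and it is at least $\tau^{k-1}-\tau^k$ on the event in question. Markov's inequality gives the bound.

If $p=1$, only the first rule in \eqref{rule} acts. It commutes with minima and fixes the function $y\mapsto-y$, so $\min\{g_\ell(y),-y\}$ obeys it too. This minimum starts below $f_0$ and vanishes at the origin, so it stays below $f$ in both cases. As $k\leq L$, the event is empty.
\end{proof}

Case (ii) shows that the fan arriving from the left is, in the limit, determined by the clocks on the left.

\begin{prop}\label{local}
Fix $k\geq1$ and $y\in\Z$, and let $n\in\{N,N+1\}$. There are events $E_t$, depending only on the clocks at negative sites, such that
\[
\lim_{t\to\infty}\Pb\big(E_t\,\triangle\,\{g^n_t(y)\geq k\}\big)=0.
\]
\end{prop}

\begin{proof}
Take $L=\lfloor t^{1/4}\rfloor$ and $E_t=\{\bar g^n_t(-L)\geq k\}$. For large $t$, both $E_t$ and $\{g^n_t(y)\geq k\}$ are contained in $D_t=\{g^n_t(-L)\geq k\}$. Proposition \ref{compare} gives $\Pb(D_t\setminus E_t)\to0$. By \eqref{limit}, the probabilities of $D_t$ and of $\{g^n_t(y)\geq k\}$ both tend to $F_{k,p}(0)$, so the difference of these two events is negligible as well.
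\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s<0$ and $L=\lceil\gamma|s|t^{1/2}\rceil$. By $h\leq h^B$ and \eqref{reflect},
\[
\Pb\big(x_M(t)\geq-\gamma st^{1/2}\big)\leq\Pb\big(h^B_t(L)\geq M\big)=\Pb\big(\hat h_t(-L)\geq M+L\big).
\]
Since $L\to\infty$ and $L=O(t^{1/2})$, this tends to $0$ by Proposition \ref{tight}.

Let $s>0$ and $L=\lfloor\gamma st^{1/2}\rfloor$. The event in \eqref{cutoff} is $\{h_t(-L)\geq M\}$. Once $L\geq M$, case (i) of Proposition \ref{compare} gives
\[
0\leq\Pb\big(h^A_t(-L)\geq M\big)-\Pb\big(h_t(-L)\geq M\big)\leq\frac{\tau^{L-M+1}}{1-\tau}.
\]
The right side tends to $0$, and the first probability tends to $F_{M,p}(s)$ by \eqref{limit}. This proves \eqref{cutoff}.

For \eqref{prod}, use \eqref{reflect} to write
\[
\{Y_M(t)\geq-R\}=\{h^A_t(-R)\geq M\}\cap\{\hat h_t(R)\geq M-R\}.
\]
By \eqref{limit}, the probability of the first event on the right tends to $F_{M,p}(0)$. If $R\geq M$, the second event is certain because $\hat h\geq0$, and we are done.

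If $R<M$, the probability of the second event tends to $F_{M-R,p}(0)$, again by \eqref{limit}. Apply Proposition \ref{local} to $h^A$ and to $\hat h$, recalling that $\hat h$ is driven by the reflected clocks. Up to events of vanishing probability, the first event depends only on the clocks at negative sites, and the second only on the clocks at positive sites. These two families are independent, so the limit is $F_{M,p}(0)F_{M-R,p}(0)$.
\end{proof}

\end{document}
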